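\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks, linkcolor=red, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Fbar}{{\overline{\mathbb F}_q}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\con}{{\mathrm{con}}}
\newcommand{\Gal}{{\mathrm{Gal}}}

\numberwithin{equation}{section}

\begin{document}

\title{Galois Groups of Random Polynomials in Function Fields:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
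\maketitle

\begin{abstract}
We consider a uniformly random polynomial $f=y^n+\sum_{i<n}a_i(x)y^i\in\F_q[x][y]$ with $\deg a_i\le d$, where $q,d$ are fixed and $n\to\infty$. Entin and Popov showed that, conditional on irreducibility, the Galois group of $f$ contains $A_n$ with probability tending to $1$. We give a short proof of this theorem that uses only textbook facts: a direct count shows that the group is primitive, and a second moment argument produces a transposition. The proof therefore identifies the group as $S_n$. This stronger conclusion is due to Entin for odd $q$ and appears to be new for even $q$. We also determine the typical Galois group in the reducible case, for every $q$.
\end{abstract}

\section{Introduction and main results}

A basic expectation in probabilistic Galois theory is that a random polynomial has the largest Galois group that its evident factors allow. For monic integer polynomials of degree $n$, this has been studied mainly in two models.

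In the large box model the degree is fixed and the coefficients range over a growing interval. Here van der Waerden \cite{VDW36} showed that the Galois group is $S_n$ with probability tending to 1, and Bhargava \cite{Bha25} determined the order of magnitude of the exceptional probability.

In the small box model the interval is fixed and the degree grows (one conditions on a nonzero constant term). Bary-Soroker and Kozma \cite{BaKo20} showed that for suitable intervals the Galois group contains $A_n$ with probability tending to 1. Breuillard and Varj\'u \cite{BrVa19} treated general intervals under the Extended Riemann Hypothesis, and Bary-Soroker, Koukoulopoulos and Kozma \cite{BKK23} treated intervals of at least 35 integers unconditionally. Recently Blachar, Breuillard and Kozma \cite{BBK26} ruled out $A_n$ itself for sufficiently long intervals.

Our subject is the small box model over $\F_q(x)$, studied by Entin and Popov \cite{EnPo24}. Fix a prime power $q$ and an integer $d\ge1$, and let
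\begin{equation}\label{eq: model}
f(x,y)=y^n+a_{n-1}(x)y^{n-1}+\ldots+a_0(x),\qquad a_i\in\F_q[x],\quad\deg a_i\le d,
\end{equation}
with the $a_i$ independent and uniform. For separable $f$ we write $G_f\leqslant S_n$ for its Galois group over $\F_q(x)$. The main theorem of Entin and Popov \cite[Theorem 1.4]{EnPo24} asserts that
\begin{equation}\label{eq: EP}
\lim_{n\to\infty}\P(G_f=S_n\text{ or }A_n\ |\ f\text{ is irreducible})=1.
\end{equation}
Their proof obtains irreducibility from a quantitative Hilbert irreducibility theorem and compares the factorization of $f(0,y)$ with the cycle structure of a random permutation. It then applies a strengthening from \cite{BaKo20} of the theorem of {\L}uczak and Pyber \cite{LuPy93} on transitive groups containing a random permutation. For odd $q$ they also excluded $A_n$ under a uniform polynomial Chowla conjecture. Entin \cite{Ent24} later removed the need for this conjecture, again for odd $q$, by supplementing \eqref{eq: EP} with a sieve for prime factors of the discriminant.

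We give a direct proof that needs none of these inputs. We begin with the probability of the conditioning event. Its limit was computed in \cite[Theorem 1.2]{EnPo24}, and earlier by Carlitz \cite{Car65} in a non-monic variant of the model.

\begin{thm}\label{thm: irreducibility}
Fix a prime power $q$ and $d\ge1$, and let $f$ be the random polynomial \eqref{eq: model}. Then
$$\P(f\text{ is irreducible})=1-q^{-d}+O(nq^{-n}).$$
\end{thm}

Our main result contains \eqref{eq: EP}.

\begin{thm}\label{thm: main}
Fix a prime power $q$ and $d\ge1$, and let $f$ be the random polynomial \eqref{eq: model}. Then
$$\P(f\text{ is separable and }G_f=S_n\ |\ f\text{ is irreducible})=1-O\left(\frac1{\log n}\right).$$
\end{thm}

To describe the reducible case, view $f$ as a polynomial in $x$ and let $\con_x(f)\in\F_q[y]$ be the monic GCD of its coefficients.

\begin{thm}\label{thm: reducible}
In the same setting write $f=c(y)g(x,y)$ with $c=\con_x(f)$, and let $C$ be the (cyclic) Galois group of the splitting field of $c$ over $\F_q$. With probability $1-O(1/\log n)$, the splitting field of $f$ is Galois over $\F_q(x)$ with group $C\times S_{n-\deg c}$.
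\end{thm}

\begin{rem}
For odd $q$ the limit forms of Theorems \ref{thm: main} and \ref{thm: reducible} are the main results of \cite{Ent24}. The case of even $q$ is left open in both \cite{EnPo24} and \cite{Ent24}, which rely on the discriminant criterion. Our argument is the same in every characteristic.
\end{rem}

We prove Theorem \ref{thm: main} by showing that $G_f$ is primitive and contains a transposition. This is a classical way to recognize $S_n$ (see \cite[\S4.4]{Ser92}), and each of the two steps has precedents.

For primitivity we write a polynomial with imprimitive group as a norm from an intermediate field and count the possibilities. This idea was used in the large box model over $\Z$ by Widmer \cite{Wid11}; see also \cite{BBM24}. We observe that over $\F_q(x)$ a crude form of the count is uniform in the degree.

For the transposition we look for a specialization $f(\tau,y)$ with a single double root. The closest earlier work is \cite{Ent24}, where a prime of intermediate degree dividing the discriminant exactly once is found, for odd $q$, by sieving inside families $f_0+h(y)^p$ with a fixed derivative. The use of such families goes back to Poonen \cite{Poo03}, and a heuristic for single double roots over $\Z$ is discussed in \cite{BBK26}. Our simplification lies in the order of the steps. We first find a double root while $f$ ranges over the whole family, where the relevant events are exactly pairwise independent. Only then do we fix the derivative, in order to exclude a second multiple root.

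Section \ref{sec: prelim} contains notation and two classical lemmas, and Section \ref{sec: irred} proves Theorem \ref{thm: irreducibility}. Primitivity is established in Section \ref{sec: primitive}. In Section \ref{sec: transposition} we find the transposition and complete the proof of Theorem \ref{thm: main}. Theorem \ref{thm: reducible} is deduced in Section \ref{sec: reducible}.

\section{Preliminaries}\label{sec: prelim}

\subsection{Notation and conventions}

We write $K=\F_q(x)$ and $p=\mathrm{char}\,K$. Implied constants depend only on $q$ and $d$. Irreducibility and separability of $f$ refer to $K[y]$, and $f_x,f_y$ are its partial derivatives. For separable $f$ we put $\overline G_f=\Gal(f/\Fbar(x))$, which is a normal subgroup of $G_f$.

Let $\cF_n$ be the set of polynomials \eqref{eq: model}, so that $|\cF_n|=q^{(d+1)n}$. We call $f\in\cF_n$ \emph{content-free} if $\con_x(f)=1$. Equivalently, $f(x,\xi)$ is a nonzero polynomial for every $\xi\in\Fbar$. We set
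$$\cI_n=\{f\in\cF_n:\ f\text{ is content-free, irreducible and separable}\}.$$

For $\xi\in\Fbar$ let $\deg\xi=[\F_q(\xi):\F_q]$. The proper subfields of $\F_{q^k}$ together have $O(q^{k/2})$ elements, so
\begin{equation}\label{eq: primes}
\#\{\xi:\ \deg\xi=k\}=k\cdot\#\{P\in\F_q[y]\text{ monic irreducible}:\ \deg P=k\}=q^k+O(q^{k/2}).
\end{equation}

\subsection{Transpositions}

The next two lemmas are well known; the first is due to Jordan.

\begin{lem}\label{lem: jordan}
A primitive group $G\leqslant S_n$ containing a transposition equals $S_n$.
\end{lem}

\begin{proof}
Put $i\sim j$ if $i=j$ or $(i\,j)\in G$. This is a $G$-invariant equivalence relation, because $(i\,j)(j\,l)(i\,j)=(i\,l)$ for distinct $i,j,l$. Some class has at least two elements, so by primitivity there is only one class. Thus $G$ contains every transposition.
\end{proof}

\begin{lem}\label{lem: local}
Let $f\in\cF_n$ be separable and let $\tau,\eta\in\Fbar$. Suppose that $\eta$ is a root of $f(\tau,y)$ of multiplicity exactly $2$, that all other roots are simple, and that $f_x(\tau,\eta)\ne0$. Then $\overline G_f$ contains a transposition.
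\end{lem}

\begin{proof}
By Hensel's lemma, $f$ factors over $\Fbar[[x-\tau]]$ into $n-2$ linear factors and a monic quadratic factor reducing to $(y-\eta)^2$. A root $\rho\in\Fbar((x-\tau))$ of the quadratic would be a power series with constant term $\eta$. Since $f(\tau,\eta)=f_y(\tau,\eta)=0$, Taylor expansion would give
$$0=f(x,\rho)\equiv f_x(\tau,\eta)(x-\tau)\pmod{(x-\tau)^2},$$
which is false. So the quadratic is irreducible, and it is separable because $f$ is. Hence the subgroup $\Gal\bigl(f/\Fbar((x-\tau))\bigr)$ of $\overline G_f$ is generated by a transposition.
\end{proof}

\section{The small box model -- irreducibility}\label{sec: irred}

In this section we count factorizations, in the spirit of \cite{Car65}. This proves Theorem \ref{thm: irreducibility} and allows us to work with $\cI_n$ afterwards.

\begin{lem}\label{lem: content}
For $n\ge1$ we have $\P(f\text{ is content-free})=1-q^{-d}$.
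\end{lem}

\begin{proof}
Let $M_j$ be the number of content-free elements of $\cF_j$. Extracting the content gives $|\cF_n|=\sum_{k=0}^nq^kM_{n-k}$. Therefore $M_n=|\cF_n|-q|\cF_{n-1}|=(1-q^{-d})|\cF_n|$.
\end{proof}

\begin{lem}\label{lem: exceptions}
At most $(n+1)q^{dn}$ elements of $\cF_n\setminus\cI_n$ are irreducible or content-free.
\end{lem}

\begin{proof}
Such an $f$ is of one of three kinds. If it is irreducible but not content-free, then $f\in\F_q[y]$, which leaves at most $q^n\le q^{dn}$ choices. If it is irreducible but inseparable, then $f\in\F_q[x,y^p]$, which leaves at most $q^{(d+1)n/p}\le q^{dn}$ choices.

If it is content-free but reducible, then by Gauss's lemma $f=f_1f_2$ with $f_1,f_2\in\F_q[x][y]$ monic in $y$ of degrees $j$ and $n-j$, where $1\le j\le n-1$. Neither factor lies in $\F_q[y]$, so each has degree at most $d-1$ in $x$. For each $j$ this leaves at most $q^{dj}q^{d(n-j)}=q^{dn}$ choices.
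\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: irreducibility}]
By Lemma \ref{lem: exceptions}, the events that $f$ is irreducible and that $f$ is content-free agree outside a set of probability $O(nq^{-n})$. Now apply Lemma \ref{lem: content}.
\end{proof}

\section{The small box model -- primitivity}\label{sec: primitive}

We next show that imprimitive Galois groups are exponentially rare. If $G_f$ is imprimitive, then $f$ is the norm of a polynomial of degree $m$ over an extension of degree $r$, where $rm=n$ and $r,m\ge2$. We will see that these data involve about $2d(r+m)\le dn+4d$ parameters, whereas $f$ has $(d+1)n$.

\begin{notation}
Let $L/K$ be finite and separable. For a place $\fp$ of $L$, let $v_\fp$ be its normalized valuation and $\deg\fp$ the degree of its residue field over $\F_q$ (we allow $L$ to have a larger field of constants). The valuation of a polynomial in $y$ means the least valuation of its coefficients. For monic $g\in L[y]$ with coefficients integral over $\F_q[x]$, put
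$$D(g)=-\sum_\fp v_\fp(g)\,\fp,\qquad N(g)=\prod_\sigma g^\sigma\in\F_q[x][y],$$
where $\sigma$ runs over the $K$-embeddings $L\to\overline K$. The divisor $D(g)$ is effective and is supported above the infinite place $\infty$ of $K$.
\end{notation}

\begin{lem}\label{lem: height}
For such $g$ we have $\deg_xN(g)=\deg D(g)$.
\end{lem}

\begin{proof}
Extend the valuation $-\deg$ of $K$ to a valuation $v$ of $\overline K$. If $\fp\mid\infty$ has ramification index $e_\fp$, then its local degree is $e_\fp\deg\fp$, and this is the number of embeddings $\sigma$ with $v\circ\sigma=v_\fp/e_\fp$ (see \cite[Chapter II, \S8]{Neu99}). By Gauss's lemma $v$ is additive on products of polynomials, so
\[\deg_xN(g)=-\sum_\sigma v(g^\sigma)=-\sum_{\fp\mid\infty}v_\fp(g)\deg\fp=\deg D(g).\qedhere\]
\end{proof}

\begin{prop}\label{prop: primitive}
$\P(f\in\cI_n\text{ and }G_f\text{ is imprimitive})\le n^{d+1}q^{4d-n}$.
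\end{prop}

\begin{proof}
Let $f\in\cI_n$ have imprimitive Galois group, and let $\alpha$ be a root of $f$. By the Galois correspondence there is a field $K\subsetneq L\subsetneq K(\alpha)$; choose a minimal one. Let $r=[L:K]$ and let $g$ be the minimal polynomial of $\alpha$ over $L$. It has degree $m=n/r$, and its coefficients are integral over $\F_q[x]$. The polynomial $N(g)$ is monic of degree $n$ and vanishes at $\alpha$, so $f=N(g)$. By Lemma \ref{lem: height}, the divisor $D=D(g)$ has degree $\deg_xf$, so $1\le\deg D\le d$.

Since $f$ is determined by the pair $(L,g)$ up to $K$-isomorphism, it suffices to count the choices of $L$, $D$ and $g$ for each $r$.

\emph{The field.} As $m<n$, some coefficient $\beta$ of $g$ lies outside $K$, and $L=K(\beta)$ by minimality. Since $D(y-\beta)\le D$, Lemma \ref{lem: height} shows that the minimal polynomial $N(y-\beta)$ of $\beta$ belongs to $\cF_r$. So there are at most $q^{(d+1)r}\le q^{2dr}$ choices for $L$.

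\emph{The divisor.} There are at most $r$ places of $L$ above $\infty$, and $D$ is a sum of at most $d$ of them, with repetition allowed. So there are at most $(r+1)^d\le n^d$ choices for $D$.

\emph{The polynomial.} The coefficients of $g$ lie in $\cL(D)=\{z\in L^\times:\ \mathrm{div}(z)\ge-D\}\cup\{0\}$. We have $\cL(-D)=0$, because $D$ is effective and nonzero. Adding a place $\fp$ to a divisor increases the $\F_q$-dimension of its $\cL$-space by at most $\deg\fp$, since the quotient of the two spaces embeds in the residue field. Passing from $-D$ to $D$, we obtain $\dim_{\F_q}\cL(D)\le2d$. So there are at most $q^{2dm}$ choices for the monic polynomial $g$.

Finally, $(r-2)(m-2)\ge0$ gives $2(r+m)\le n+4$. Hence each of the fewer than $n$ values of $r$ accounts for at most $n^dq^{dn+4d}$ polynomials $f$. Dividing by $|\cF_n|=q^{dn+n}$ gives the bound.
\end{proof}

\section{The small box model -- finding a transposition}\label{sec: transposition}

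In this section we find a pair $(\tau,\eta)$ as in Lemma \ref{lem: local}. We first arrange the conditions at the point $(\tau,\eta)$ itself, and then show that the remaining roots of $f(\tau,y)$ are almost always simple. We may assume that $n^{1/3}>\max(d,3p)$.

\begin{notation}
Let $\cP$ be the set of monic irreducible $P\in\F_q[y]$ with $n^{1/3}\le\deg P\le n^{2/3}$. For $P\in\cP$ of degree $k$, fix a root $\eta\in\F_{q^k}$ and expand
$$f(x,y)\equiv u_0(x)+u_1(x)(y-\eta)+u_2(x)(y-\eta)^2\pmod{(y-\eta)^3},\qquad u_i\in\F_{q^k}[x].$$
Let $B_P\subset\cF_n$ be the event that, for some $\tau\in\F_{q^k}$ with $\deg\tau=k$,
\begin{equation}\label{eq: BP}
\gcd(u_0,u_1)=x-\tau\qquad\text{and}\qquad u_0'(\tau)u_2(\tau)\ne0.
\end{equation}
Put $\mu=\sum_{P\in\cP}\P(B_P)$.
\end{notation}

The event $B_P$ and the element $\tau$ depend only on $f\bmod P^3$. When $B_P$ holds, $\eta$ is a root of $f(\tau,y)$ of multiplicity exactly $2$, and $f_x(\tau,\eta)=u_0'(\tau)\neq0$.

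\begin{lem}\label{lem: double root}
We have $\mu=\frac13\log n+O(1)$, and the probability that none of the events $B_P$ occurs is at most $1/\mu$.
\end{lem}

\begin{proof}
Write $f=\sum_{j=0}^db_j(y)x^j$. The $b_j$ are independent, and each is uniform modulo any monic polynomial of degree at most $n$. Since $6n^{2/3}\le n$, the Chinese remainder theorem shows that the events $B_P$ are pairwise independent. The number of those that occur therefore has mean $\mu$ and variance at most $\mu$, and Chebyshev's inequality gives the second assertion.

Now fix $P\in\cP$ of degree $k$. The natural map $\F_q[y]/(P^3)\to\F_{q^k}[y]/(y-\eta)^3$ is injective, as $\eta$ is a simple root of $P$, and hence bijective by cardinality. So $u_0,u_1,u_2$ are independent and uniform among the polynomials of degree at most $d$ over $\F_{q^k}$.

For a given $\tau\in\F_{q^k}$ we have $u_0(\tau)=u_1(\tau)=0$ with probability $q^{-2k}$. Condition on this and write $u_i=(x-\tau)w_i$ for $i=0,1$. Then $w_0,w_1,u_2$ are independent, with $w_0,w_1$ uniform of degree at most $d-1$. Condition \eqref{eq: BP} says that $w_0(\tau)u_2(\tau)\ne0$ and that $w_0,w_1$ have no common root. The first requirement fails with probability at most $2q^{-k}$. A nonzero $w_0$ has at most $d-1$ roots, and each is a root of $w_1$ with probability at most $q^{-k}$ (vary the constant term of $w_1$). Thus \eqref{eq: BP} holds for the given $\tau$ with probability $q^{-2k}(1+O(q^{-k}))$.

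Different $\tau$ give disjoint events, so $\P(B_P)=q^{-k}(1+O(q^{-k/2}))$ by \eqref{eq: primes}. A second application of \eqref{eq: primes} gives
\[\mu=\sum_{n^{1/3}\le k\le n^{2/3}}\frac{1+O(q^{-k/2})}k=\frac13\log n+O(1).\qedhere\]
\end{proof}

Call $f$ \emph{bad} if $f\in\cI_n$ and $\overline G_f$ contains no transposition.

\begin{lem}\label{lem: no second root}
For every $P\in\cP$ we have $\P(f\in B_P\text{ and }f\text{ is bad})\le nq^{-n^{1/3}/d}\,\P(B_P)$.
\end{lem}

\begin{proof}
Let $k=\deg P$ and suppose that $f\in B_P$ is bad. By Lemma \ref{lem: local}, the polynomial $f(\tau,y)$ has a multiple root $\xi\ne\eta$, so $f(\tau,\xi)=f_y(\tau,\xi)=0$. We record three facts.
\begin{enumerate}
\item[(i)] $P(\xi)\ne0$. Otherwise $\sigma\xi=\eta$ for some nontrivial $\sigma\in\Gal(\F_{q^k}/\F_q)$. Applying $\sigma$ to the two equations above gives $u_0(\sigma\tau)=u_1(\sigma\tau)=0$. Then $\sigma\tau=\tau$ by \eqref{eq: BP}, contrary to $\deg\tau=k$.
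\item[(ii)] $\deg\xi\ge k/d$. Indeed, $\tau$ is a root of $f(x,\xi)\in\F_q(\xi)[x]$, which has degree at most $d$ and is nonzero because $f$ is content-free.
\item[(iii)] $f_y(\tau,y)$ is not the zero polynomial. Indeed, $f_y\ne0$ by separability, and a nonzero coefficient of $f_y\in\F_q[x][y]$ has degree at most $d<k$, so it does not vanish at $\tau$.
\end{enumerate}
Consider the additive group
$$H=\{(P^2h)^p:\ h\in\F_q[y],\ \deg h<k/d\},\qquad|H|\ge q^{k/d}.$$
Its elements have degree less than $3pk<n$, are divisible by $P^3$, and have zero derivative. Hence $B_P$ is a union of cosets $f_0+H$, on each of which $\tau$ and $f_y$ are constant.

Take one such coset containing a bad polynomial. By (iii), the elements $\xi$ attached to its bad members are all roots of one nonzero polynomial $f_y(\tau,y)$ of degree less than $n$. Moreover, a bad member $f=f_0+(P^2h)^p$ is determined by its $\xi$: the equation
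$$f_0(\tau,\xi)+\bigl(P(\xi)^2h(\xi)\bigr)^p=0$$
determines $h(\xi)$ by (i), and $h(\xi)$ determines $h$ by (ii). So the proportion of bad polynomials in every coset is at most $n/|H|\le nq^{-n^{1/3}/d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Lemmas \ref{lem: double root} and \ref{lem: no second root},
$$\P(f\text{ is bad})\le\frac1\mu+nq^{-n^{1/3}/d}\mu=O\left(\frac1{\log n}\right).$$
If $f\in\cI_n$ is not bad and $G_f$ is primitive, then $G_f=S_n$ by Lemma \ref{lem: jordan}. In that case also $\overline G_f=S_n$, since $\overline G_f$ is a normal subgroup containing a transposition. Together with Proposition \ref{prop: primitive} this gives
\begin{equation}\label{eq: geometric}
\P(f\in\cI_n\text{ and }\overline G_f\ne S_n)=O\left(\frac1{\log n}\right).
\end{equation}
By Lemma \ref{lem: exceptions}, the irreducible polynomials outside $\cI_n$ have total probability $O(nq^{-n})$. It remains to divide by $\P(f\text{ is irreducible})$, which tends to $1-q^{-d}>0$ by Theorem \ref{thm: irreducibility}.
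\end{proof}

\begin{rem}
The error terms in Theorems \ref{thm: main} and \ref{thm: reducible} can be improved to $O(n^{-1/3})$. Indeed, any $\ell=\lfloor n^{1/3}/3\rfloor$ of the events $B_P$ are independent, again by the Chinese remainder theorem. By the Bonferroni inequalities, the probability that none occurs is then at most
$$\prod_{P\in\cP}(1-\P(B_P))+\frac{2\mu^\ell}{\ell!}\le e^{-\mu}+\frac{2\mu^\ell}{\ell!}=O(n^{-1/3}).$$
This replaces $1/\mu$, and all other error terms in the proofs are smaller.
\end{rem}

\section{The reducible case}\label{sec: reducible}

Since \eqref{eq: geometric} concerns the Galois group over $\Fbar(x)$, it also shows that the splitting field of the content does not interact with that of the remaining factor.

\begin{proof}[Proof of Theorem \ref{thm: reducible}]
We have $\P(\deg c=k)\le q^k|\cF_{n-k}|/|\cF_n|=q^{-dk}$, so $\deg c\le n/2$ outside an event of probability $O(q^{-n/2})$. Condition on a value of $c$ of degree $k\le n/2$. Then $g$ is uniform among the content-free elements of $\cF_{n-k}$. Apply Lemmas \ref{lem: content} and \ref{lem: exceptions} and the estimate \eqref{eq: geometric} in degree $n-k$. They show that, with probability $1-O(1/\log n)$, the polynomial $g$ is separable and $\overline G_g=G_g=S_{n-k}$.

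In that case the splitting field $M$ of $g$ over $K$ satisfies $M\cap\Fbar(x)=K$. The splitting field of $c$ over $K$ is contained in $\Fbar(x)$ and is Galois with group $C$. The splitting field of $f$ is thus the compositum of two Galois extensions whose intersection is $K$, and its Galois group is $C\times S_{n-k}$.
\end{proof}

\begin{thebibliography}{BaKo20}

\bibitem[BaKo20]{BaKo20}
L. Bary-Soroker and G. Kozma.
Irreducible polynomials of bounded height.
\emph{Duke Math. J.} 169 (2020), 579--598.

\bibitem[BBK26]{BBK26}
G. Blachar, E. Breuillard and G. Kozma.
Galois groups of random polynomials of large degree.
arXiv:2609.40123 (2026).

\bibitem[BBM24]{BBM24}
L. Bary-Soroker, O. Ben-Porath and V. Matei.
Probabilistic Galois theory: the square discriminant case.
\emph{Bull. Lond. Math. Soc.} 56 (2024), 2162--2177.

\bibitem[Bha25]{Bha25}
M. Bhargava.
Galois groups of random integer polynomials and van der Waerden's conjecture.
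\emph{Ann. of Math.} 201 (2025), 339--377.

\bibitem[BKK23]{BKK23}
L. Bary-Soroker, D. Koukoulopoulos and G. Kozma.
Irreducibility of random polynomials: general measures.
\emph{Invent. Math.} 233 (2023), 1041--1120.

\bibitem[BrVa19]{BrVa19}
E. Breuillard and P. Varj\'u.
Irreducibility of random polynomials of large degree.
\emph{Acta Math.} 223 (2019), 195--249.

\bibitem[Car65]{Car65}
L. Carlitz.
The distribution of irreducible polynomials in several indeterminates II.
\emph{Canad. J. Math.} 17 (1965), 261--266.

\bibitem[EnPo24]{EnPo24}
A. Entin and A. Popov.
Probabilistic Galois theory in function fields.
\emph{Finite Fields Appl.} 98 (2024), 102466. arXiv:2311.14862.

\bibitem[Ent24]{Ent24}
A. Entin.
Galois groups of random polynomials over the rational function field.
arXiv:2403.11943 (2024).

\bibitem[{\L}uPy93]{LuPy93}
T. {\L}uczak and L. Pyber.
On random generation of the symmetric group.
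\emph{Combin. Probab. Comput.} 2 (1993), 505--512.

\bibitem[Neu99]{Neu99}
J. Neukirch.
\emph{Algebraic Number Theory}.
Springer, 1999.

\bibitem[Poo03]{Poo03}
B. Poonen.
Squarefree values of multivariable polynomials.
\emph{Duke Math. J.} 118 (2003), 353--373.

\bibitem[Ser92]{Ser92}
J.-P. Serre.
\emph{Topics in Galois Theory}.
Jones and Bartlett, 1992.

\bibitem[vdW36]{VDW36}
B. L. van der Waerden.
Die Seltenheit der reduziblen Gleichungen und der Gleichungen mit Affekt.
\emph{Monatsh. Math. Phys.} 43 (1936), 133--147.

\bibitem[Wid11]{Wid11}
M. Widmer.
On number fields with nontrivial subfields.
\emph{Int. J. Number Theory} 7 (2011), 695--720.

\end{thebibliography}

\end{document}
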